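\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,comma]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\pr}{\textup{pr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\dto}{\overset{d}{\to}}
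\newcommand{\Fb}{\bar F}

\title{Extremal dependence on a hyperplane\\ without asymptotic dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the mean of $d$ asymptotically dependent exponential variables is large, the vector splits into an exponential excess and an independent profile on a hyperplane. We remove the assumption of asymptotic dependence. We give necessary and sufficient conditions for the splitting in terms of the joint survival function on the hyperplane, whether the profile converges, converges after scaling, or does not converge at all. The splitting holds for every log-concave survival function and for a large class of copulas given by formulas, including the Gaussian. We also determine which unscaled limits are compatible with a given max-domain of attraction.
\end{abstract}

\section{Introduction}

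Let $\bX=(X_1,\ldots,X_d)$, $d\ge2$, have unit exponential ($\text{Exp}(1)$) margins, and let $R=\bv^T\bX$ be a weighted mean of its components. For equal weights, \citet{W2024} proved that
\begin{equation}\label{eq:wan}
\bX-r\one\ \big|\ \{R>r\}\ \dto\ E\cdot\one+\bU,\qquad r\to\infty,
\end{equation}
provided that $\bX$ is in a max-domain of attraction and that all its components are asymptotically dependent. Here $E$ is $\text{Exp}(1)$ and independent of the {\it profile random vector} $\bU$, which lies in the hyperplane $\bv^\perp$ and satisfies $\Ex\{e^{\max(\bU)}\}<\infty$. \citet{HRSE2026} extended the representation of the limit to general weights, again for generalized Pareto vectors with finite components.

The hypothesis excludes Gaussian copulas, and more generally every model in which some components can be extreme without the others. Dropping it raises three questions, which we answer for all positive weights.
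\begin{enumerate}
\item {\bf Domain of attraction}: When does the left side of \eqref{eq:wan} converge? Proposition~\ref{prop:doa} gives a necessary and sufficient condition, with no assumption on the dependence or on the shape of the margins. The joint survival function $\Fb(\bx)=\pr(\bX>\bx)$ must be regularly varying along the diagonal, and the convergence must survive integration over the hyperplane.
\item {\bf Spreading profiles}: Under asymptotic independence the profile often drifts or spreads as $r$ grows. What is left of \eqref{eq:wan}? Proposition~\ref{prop:scaled} characterizes convergence after scaling. Proposition~\ref{prop:split} needs no scaling. It shows that the excess $R-r$ is asymptotically exponential with rate $\lambda$ and independent of the profile if and only if
$$
\int_{\bv^T\bx=r}\big|\Fb\{(1+s/r)\bx\}-e^{-\lambda s}\Fb(\bx)\big|\,d\bx
=o\Big\{\int_{\bv^T\bx=r}\Fb(\bx)\,d\bx\Big\},\qquad s>0 .
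$$
Section~\ref{sec:models} verifies this for two large classes of models.
\item {\bf Possible limits}: Which limits occur within a given max-domain of attraction? Let $w$ be the largest total weight of a group of components that can be extreme together. If $w=1$, then \eqref{eq:wan} holds. If $w<1$, Proposition~\ref{prop:range} shows that the possible limits are exactly $\lambda^{-1}E\cdot\one+\bU$ with $1\le\lambda\le1/w$ and $\bU$ arbitrary, and that there may be no limit.
\end{enumerate}

Exceedances over parallel hyperplanes were studied by \citet{BE2007}, with an emphasis on densities and affine normalizations. General risk functionals were treated by \citet{DR2015}, when the limit measure charges the exceedance region. Our convergence-of-types argument follows \citet{HR2007}, who condition on one component. \citet{WT2013} modelled the decay of $\Fb$ along rays in exponential margins, and \citet{WC2024} approximated the law of the sum given the direction, starting from a density. The criteria below need no density and are necessary as well as sufficient.

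\subsection*{Notation}

Vectors are in bold, $\one=(1,\ldots,1)$, and inequalities, quotients and positive parts of vectors are componentwise. The norm $\|\cdot\|$ is the maximum norm. The weights satisfy $v_k>0$ and $\sum_kv_k=1$; zero weights are not treated. We put $m=1/\min(\bv)$ and
$$
R=\bv^T\bX,\qquad \bV=\bX-R\one\in\bv^\perp,\qquad q(r)=\pr(R>r).
$$
The letter $E$ denotes an $\text{Exp}(1)$ variable independent of everything else, and $\Ex$ denotes expectation. Limits are taken as $r\to\infty$.

\section{Background on multivariate extremes}

We write the max-domain of attraction condition in its spectral form; see \citet{RSW2018}.

\begin{definition}\label{def:X}
The class $\mathcal X$ consists of the random vectors $\bX$ for which
\begin{equation}\label{eq:mda}
e^r\,\pr(\bX\not\le r\one+\bx)\to\vartheta\,\Ex\{e^{\max(\bS-\bx)}\},\qquad\bx\in\R^d,
\end{equation}
where $\vartheta>0$ and the {\it spectral random vector} $\bS\in[-\infty,0]^d$ satisfies $\max(\bS)=0$ and $\pr(S_k>-\infty)>0$ for all $k$.
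\end{definition}

By inclusion--exclusion, for every nonempty $J\subseteq\{1,\ldots,d\}$,
\begin{equation}\label{eq:joint}
e^r\,\pr(X_k>r+x_k,\ k\in J)\to\vartheta\,\Ex\big[\exp\{\min_{k\in J}(S_k-x_k)\}\big].
\end{equation}
For $\text{Exp}(1)$ margins, $\Ex(e^{S_k})=1/\vartheta$ for all $k$. Define
$$
w=\max\Big\{\sum_{k\in J}v_k:\ \pr(S_k>-\infty\text{ for all }k\in J)>0\Big\}.
$$
The assumption of \citet{W2024} is $\pr(\bS\in\R^d)=1$, whereas $w=1$ means $\pr(\bS\in\R^d)>0$. For pairwise asymptotically independent components, $w=\max(\bv)$.

The following consequence of threshold stability is standard.

\begin{lemma}\label{lem:form}
Suppose that $q(r)>0$ for all $r$ and that $R-r\mid\{R>r\}$ converges in distribution. Then, for some $\lambda\in(0,\infty]$,
\begin{equation}\label{eq:q}
q(r+s)/q(r)\to e^{-\lambda s},\qquad s>0.
\end{equation}
If $\lambda<\infty$, any limit of $\bX-r\one\mid\{R>r\}$ on $\R^d$ has the form $\lambda^{-1}E\cdot\one+\bU$ with $\bU\in\bv^\perp$. For $\text{Exp}(1)$ margins, $1\le\lambda\le m$.
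\end{lemma}

\section{Diagonal peak-over-threshold and the survival function}

\subsection{The survival function on the hyperplane}

In this subsection and the next, $\bX$ is any random vector with $q(r)>0$ for all $r$ and $\Ex(R_+^{d-1})<\infty$. For $\bx\in\R^d$ let
$$
\Delta(\bx)=\{\bu\in\bv^\perp:\bu<\bx\}.
$$
This set is empty if $\bv^T\bx\le0$, and otherwise it is a translate of the simplex $(\bv^T\bx)\Delta(\one)$. We normalize Lebesgue measure $d\bu$ on $\bv^\perp$ so that $\Delta(\one)$ has volume $1/(d-1)!$.

\begin{definition}
Let $I(r)=\int_{\bv^\perp}\Fb(r\one+\bu)\,d\bu$. The {\it survival profile} $\bQ_r$ is a random vector on $\bv^\perp$ with density $\Fb(r\one+\bu)/I(r)$.
\end{definition}

Both objects are computed from $\Fb$ alone. The next lemma connects them with exceedances of $R$. The integral in its first part is a version of the Williamson transform, familiar from Archimedean copulas \citep{MN2009}.

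\begin{lemma}\label{lem:rep}
\textup{(i)} We have $I(r)=\Ex\{(R-r)_+^{d-1}\}/(d-1)!$. Let $\mathbf D$ be uniform on the unit simplex and independent of $\bX$. Then $\bQ_r$ has the law of
$$
\bV+(R-r)(\one-\mathbf D/\bv)
$$
under the probability measure with density proportional to $(R-r)_+^{d-1}$.

\textup{(ii)} For $\lambda\in(0,\infty)$, condition \eqref{eq:q} is equivalent to
\begin{equation}\label{eq:I}
I(r+s)/I(r)\to e^{-\lambda s},\qquad s>0.
\end{equation}
In that case $q(r)\sim\lambda^{d-1}I(r)$, and every moment of $R-r\mid\{R>r\}$ stays bounded.
\end{lemma}

\subsection{The domain of attraction}

\begin{proposition}\label{prop:doa}
For $\lambda\in(0,\infty)$ the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $\bX-r\one\mid\{R>r\}\dto\lambda^{-1}E\cdot\one+\bU$ for some random vector $\bU\in\bv^\perp$.
\item[\textup{(b)}] Condition \eqref{eq:I} holds and $\bQ_r$ converges in distribution.
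\item[\textup{(c)}] There is a function $\varphi$ on $\R^d$ with $\varphi(s\one)=e^{-\lambda s}$ such that
$$
\frac{\Fb(r\one+\bx)}{\Fb(r\one)}\to\varphi(\bx)\quad(\bx\in\R^d),\qquad
\frac{I(r)}{\Fb(r\one)}\to\int_{\bv^\perp}\varphi(\bu)\,d\bu<\infty .
$$
\end{enumerate}
In that case the law of $\bU$ is uniquely determined by
\begin{equation}\label{eq:phi}
\varphi(\bx)=\Ex\{e^{\lambda\min(\bU-\bx)}\}\big/\Ex\{e^{\lambda\min(\bU)}\}.
\end{equation}
\end{proposition}

\begin{remark}
The first limit in \textup{(c)} is the joint tail condition of \citet{LT1997}, with coefficient of tail dependence $1/\lambda$. Under asymptotic independence it is hidden regular variation on the interior cone \citep{R2002}. \citet{W2024} suggested that projecting onto the hyperplane reveals this hidden regular variation, and the second limit in \textup{(c)} is exactly what is needed for that. It cannot be omitted. For independent $\text{Exp}(1)$ components and equal weights, the first limit holds with $\varphi=1$ on the whole hyperplane.
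\end{remark}

The theorem of \citet{W2024} is a case in which the second limit follows by dominated convergence.

\begin{corollary}\label{cor:wan}
Suppose that $\pr(X_k>y)\le Ce^{-y}$ for all $k$ and $y$, and that $e^r\Fb(r\one+\bx)$ converges for all $\bx$, with a positive limit at $\bx=\mathbf0$. Then \eqref{eq:wan} holds. In particular, it holds for every $\bX\in\mathcal X$ with $w=1$, and then
\begin{equation}\label{eq:tilt}
\pr(\bU\in B)=\Ex\big\{e^{\bv^T\bS};\ \bS\in\R^d,\ \bS-(\bv^T\bS)\one\in B\big\}\big/\Ex(e^{\bv^T\bS}).
\end{equation}
\end{corollary}

\subsection{Spreading profiles}

From now on $\bX$ has $\text{Exp}(1)$ margins. When the profile spreads, it has the same scaling limit as the survival profile. Independence from the excess is then a conclusion and need not be assumed.

\begin{proposition}\label{prop:scaled}
Let $a(r)\to\infty$ and $\bb(r)\in\bv^\perp$, and let $\bW$ be a non-constant random vector on $\bv^\perp$. The following are equivalent.
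\begin{enumerate}
\item[\textup{(a)}] Given $R>r$, the pair $(R-r,\{\bV-\bb(r)\}/a(r))$ converges in distribution, and its second component converges to $\bW$.
\item[\textup{(b)}] Condition \eqref{eq:I} holds for some $\lambda\in(0,\infty)$, we have $\{\bQ_r-\bb(r)\}/a(r)\dto\bW$, and
\begin{equation}\label{eq:flat}
\frac{a(r+s)}{a(r)}\to1,\qquad\frac{\bb(r+s)-\bb(r)}{a(r)}\to\mathbf0,\qquad s>0.
\end{equation}
\end{enumerate}
The limit in \textup{(a)} is then $(E/\lambda,\bW)$ with independent components.
\end{proposition}

Scaling discards the fine structure of the profile, and a suitable scaling need not be known. To avoid it, we project from the origin onto the threshold hyperplane and set
$$
\bU_r=r\bX/R-r\one\in\bv^\perp,\qquad\text{so that}\qquad
\bX-r\one=\bU_r+(R-r)(\one+\bU_r/r).
$$
If $\bU_r=o_p(r)$ and $R-r=O_p(1)$, then $\bU_r=\bV+o_p(1)$ and this is the decomposition in \eqref{eq:wan}. In general the change of projection is needed. For two countermonotone components and equal weights, $\bV=\pm(R,-R)+o(1)$ given $R>r$, so $\bV$ reveals the excess.

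Let $d_{BL}(\mu,\nu)$ be the supremum of $|\int G\,d\mu-\int G\,d\nu|$ over $1$-Lipschitz functions with $|G|\le1$.

\begin{definition}
Let $\mu_r$ be the law of $(R-r,\bU_r)$ given $R>r$, and let $\nu_r$ be its second marginal. We say that $\bX$ {\it splits with rate} $\lambda\in(0,\infty)$ if
$$
d_{BL}\{\mu_r,\ \textup{Exp}(\lambda)\otimes\nu_r\}\to0,
$$
where $\textup{Exp}(\lambda)$ is the law of $E/\lambda$.
\end{definition}

Splitting asks for no limit of the profile. It gives asymptotic independence between the excess and the profile under every uniformly Lipschitz normalization of the latter, linear or not.

\begin{proposition}\label{prop:split}
The vector $\bX$ splits with rate $\lambda$ if and only if, for every $s>0$,
\begin{equation}\label{eq:L1}
\int_{\bv^\perp}\big|\Fb\{(1+s/r)(r\one+\bu)\}-e^{-\lambda s}\Fb(r\one+\bu)\big|\,d\bu=o\{I(r)\}.
\end{equation}
\end{proposition}

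\section{The class of profile random vectors}

We now fix the max-domain of attraction. Let $\bS$ be as in Definition~\ref{def:X}, with $\Ex(e^{S_1})=\cdots=\Ex(e^{S_d})$. Write $\mathcal X_{\bS}$ for the set of $\bX\in\mathcal X$ with $\text{Exp}(1)$ margins and spectral random vector $\bS$.

\begin{proposition}\label{prop:range}
\textup{(i)} If $w=1$, every $\bX\in\mathcal X_{\bS}$ satisfies \eqref{eq:wan}, with $\bU$ given by \eqref{eq:tilt}.

\textup{(ii)} If $w<1$, the limits on $\R^d$ of $\bX-r\one\mid\{R>r\}$, as $\bX$ ranges over $\mathcal X_{\bS}$, are exactly the laws of
$$
\lambda^{-1}E\cdot\one+\bU,\qquad1\le\lambda\le1/w,
$$
where $\bU$ is an arbitrary random vector on $\bv^\perp$.

\textup{(iii)} If $w<1$, there is an $\bX\in\mathcal X_{\bS}$ for which $R-r\mid\{R>r\}$ does not converge.
\end{proposition}

Thus $w=1$ is the weakest condition on $\bS$ that guarantees a diagonal limit. When $w<1$, the moment condition on $\bU$ disappears, and $\bS$ restricts the limit only through $w$. For asymptotically independent components and equal weights, the rates fill the interval $[1,d]$. The construction uses a mixture, as is customary for hidden regular variation \citep{MR2004}.

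\section{Models that always split}\label{sec:models}

By Proposition~\ref{prop:range}(iii), some regularity is needed for splitting. We give two structural conditions, neither of which assumes a limit.

The second uses o-minimality, for which we refer to \citet{D1998}. Call $\bX$ {\it tame} if $\Fb(\bx)$ is the volume of a set $A_\bx\subseteq(0,1)^n$, where $A_\bx$ decreases as $\bx$ increases and the family $(A_\bx)_{\bx\in\R^d}$ is definable in an o-minimal expansion of the real exponential field. This holds if $\Fb$ is definable: take $A_\bx=(0,\Fb(\bx))$. It also holds if $\bX=\Psi(\bxi)$ with $\Psi$ definable and $\bxi$ uniform on $(0,1)^n$: take $A_\bx=\{\Psi>\bx\}$.

\begin{proposition}\label{prop:auto}
Let $\bX$ have $\text{Exp}(1)$ margins. If $\Fb$ is log-concave, or if $\bX$ is tame, then for every positive weight vector $\bX$ splits with some rate $\lambda\in[1,m]$.
\end{proposition}

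The first condition covers all log-concave densities \citep{P1973} and all inverted max-stable laws. For the second, the Pfaffian closure of the real field is o-minimal, and it defines every $C^1$ function on $\R^n$ whose partial derivatives are definable $C^1$ functions \citep{S1999}. By induction on the dimension, it defines the nonsingular multivariate normal and Student distribution functions. Hence the Gaussian, Student and H\"usler--Reiss copulas with nonsingular parameters are tame in every dimension. So are Archimedean copulas with definable generators. So are vine and factor copulas built from such absolutely continuous pair copulas, since they are simulated by inverting definable conditional distribution functions. Proposition~\ref{prop:auto} does not assert that the profile converges. That is decided by Propositions~\ref{prop:doa} and~\ref{prop:scaled}.

\section{Gaussian profile random vectors}

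\citet{W2024} obtained Gaussian profiles for H\"usler--Reiss models. They also appear under asymptotic independence, on the scale $r^{1/2}$. Let $\bX$ be inverted max-stable, so that $\Fb(\bx)=\exp\{-\ell(\bx_+)\}$ for a stable tail dependence function $\ell$. Since $\ell$ is convex, homogeneous and nondecreasing, $\bX$ splits, and the proof of Proposition~\ref{prop:auto} gives the rate
$$
\lambda=\min\{\ell(\bth):\bth\ge\mathbf0,\ \bv^T\bth=1\}.
$$

\begin{corollary}\label{cor:gauss}
Suppose that the minimum is attained at $\bth>\mathbf0$, that $\ell$ is $C^2$ near $\bth$, and that its Hessian $M$ at $\bth$ is positive definite on $\bv^\perp$. Then
$$
\Big(R-r,\ \frac{\bV-r(\bth-\one)}{r^{1/2}}\Big)\ \Big|\ \{R>r\}\ \dto\ (E/\lambda,\bW),
$$
where $\bW$ is independent of $E$ and has density proportional to $\exp(-\by^TM\by/2)$ on $\bv^\perp$. Moreover,
$$
q(r)\sim\lambda^{d-1}r^{(d-1)/2}e^{-\lambda r}\int_{\bv^\perp}e^{-\by^TM\by/2}\,d\by .
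$$
\end{corollary}

With equal weights, this family already shows three different scales.
\begin{enumerate}
\item For the Marshall--Olkin model $\ell(\bx)=\alpha\max(\bx)+(1-\alpha)\sum_kx_k$, $0<\alpha<1$, we have $\Fb(r\one+\bu)/\Fb(r\one)\le e^{-\alpha\max(\bu)}$ on $\one^\perp$. Proposition~\ref{prop:doa}(c) holds with $\lambda=d-(d-1)\alpha$, and the profile converges without scaling.
\item For the inverted logistic model $\ell(\bx)=(\sum_kx_k^p)^{1/p}$, $p>1$, Corollary~\ref{cor:gauss} applies with $\bth=\one$ and $\lambda=d^{1/p}$. The covariance matrix of $\bW$ is $d^{1-1/p}/(p-1)$ times the orthogonal projection onto $\one^\perp$.
\item For independent components, $\lambda=d$ and $\bU_r/r$ is uniform on a simplex.
\end{enumerate}

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:form}]
Let $\bar H$ be the survival function of the limit. Factoring $q(r+s+s')/q(r)$ through $q(r+s)$ gives $\bar H(s+s')=\bar H(s)\bar H(s')$ at positive continuity points, and then for all $s,s'>0$ by right continuity. This proves \eqref{eq:q}.

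If also $\bV\mid\{R>r\}\dto\bU$, then for bounded continuous $\psi$,
$$
\frac{\Ex\{\psi(\bV);R>r+s\}}{q(r)}=\frac{q(r+s)}{q(r)}\,\Ex\{\psi(\bV)\mid R>r+s\}\to e^{-\lambda s}\,\Ex\{\psi(\bU)\},
$$
which is the product form. Finally, \eqref{eq:q} gives $r^{-1}\log q(r)\to-\lambda$. For $\text{Exp}(1)$ margins we have $v_kX_k\le R\le\max(\bX)$, so $e^{-mr}\le q(r)\le de^{-r}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
(i) We have $\Fb(r\one+\bu)=\pr\{\bu\in\Delta(\bX-r\one)\}$. The simplex $\Delta(\bX-r\one)$ has volume $(R-r)_+^{d-1}/(d-1)!$, and $\bX-r\one-(R-r)\mathbf D/\bv$ is a uniform point in it. Fubini's theorem gives both claims.

(ii) Under \eqref{eq:q}, Potter's bound \citep[Theorem~1.5.6]{BGT1987} gives $q(r+s)\le2e^{-\lambda s/2}q(r)$ for all $s\ge0$ and large $r$. This bounds the moments. By dominated convergence,
$$
\frac{I(r)}{q(r)}=\int_0^\infty\frac{s^{d-2}}{(d-2)!}\,\frac{q(r+s)}{q(r)}\,ds\to\lambda^{1-d},
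$$
and \eqref{eq:I} follows. Conversely, put $I_0=q$ and $I_j(r)=\int_r^\infty I_{j-1}(y)\,dy$, so that $I_{d-1}=I$. By monotonicity,
$$
I_j(r)-I_j(r+\delta)\le\delta I_{j-1}(r)\le I_j(r-\delta)-I_j(r).
$$
If $I_j$ satisfies \eqref{eq:I}, we divide by $\delta I_j(r)$, let $r\to\infty$ and then $\delta\to0$, and obtain $I_{j-1}\sim\lambda I_j$. Descending induction gives \eqref{eq:q}.
\end{proof}

The next two proofs use the following consequence of Lemma~\ref{lem:rep}. Assume \eqref{eq:I} and $a(r)\ge1$. Since $\|\one-\mathbf D/\bv\|\le m$, for positive $\varepsilon,K,L$,
\begin{multline}\label{eq:tight}
\pr\{\|\bV-\bb(r)\|>(K+mL)a(r),\ \varepsilon<R-r\le L\mid R>r\}\\
\le\varepsilon^{1-d}\,\Ex\{(R-r)^{d-1}\mid R>r\}\ \pr\{\|\bQ_r-\bb(r)\|>Ka(r)\}.
\end{multline}
The excess converges to $E/\lambda$. Hence tightness of $\{\bQ_r-\bb(r)\}/a(r)$ as $r\to\infty$ implies conditional tightness of $\{\bV-\bb(r)\}/a(r)$.

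\begin{proof}[Proof of Proposition~\ref{prop:doa}]
(a)$\Rightarrow$(c). Let $\bZ=\lambda^{-1}E\cdot\one+\bU$, which has continuous margins. If $\bv^T\bx\ge0$, then $\{\bX>r\one+\bx\}\subseteq\{R>r\}$ and $\min(\bU-\bx)\le0$. Therefore
$$
\Fb(r\one+\bx)/q(r)\to\pr(\bZ>\bx)=\Ex\{e^{\lambda\min(\bU-\bx)}\}.
$$
Replacing $(r,\bx)$ by $(r-s,\bx+s\one)$ and using \eqref{eq:q} shows that the ratio converges to the last expression for every $\bx$. This gives the first limit in (c), and \eqref{eq:phi}. The second limit follows from
$$
\int_{\bv^\perp}\pr(\bZ>\bu)\,d\bu=\frac{\Ex\{(E/\lambda)^{d-1}\}}{(d-1)!}=\lambda^{1-d}=\lim\frac{I(r)}{q(r)}.
$$
In particular $\pr(\bZ>\bx)=\varphi(\bx)/(\lambda^{d-1}\int_{\bv^\perp}\varphi)$ for $\bv^T\bx\ge0$. These values determine the probabilities of all rectangles in the open half-space $\{\bv^T\bx>0\}$, which carries $\bZ$. So $\varphi$ determines the law of $\bU$.

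(c)$\Rightarrow$(b). By monotonicity $\varphi(\bu)\ge e^{-\lambda\max(\bu)}$, so $\int_{\bv^\perp}\varphi>0$. Scheff\'e's lemma shows that $\bQ_r$ converges. Also $I(r+s)/I(r)\sim\Fb\{(r+s)\one\}/\Fb(r\one)\to e^{-\lambda s}$.

(b)$\Rightarrow$(a). Let $\bQ_r\dto\bQ$. By \eqref{eq:tight}, $\bX-r\one\mid\{R>r\}$ is tight. Let $\bZ$ be a subsequential limit; then $\bv^T\bZ$ has the law of $E/\lambda$. For $s\ge0$ and bounded continuous $\psi$,
$$
\Ex\Big\{\int_{\Delta(\bX-(r+s)\one)}\psi(\bu)\,d\bu\ \Big|\ R>r\Big\}=\frac{I(r+s)}{q(r)}\,\Ex\{\psi(\bQ_{r+s})\}.
$$
The inner integral is continuous in $\bX-r\one$ and bounded by a multiple of $(R-r)^{d-1}$, so it is uniformly integrable. Passing to the limit gives
$$
\int_{\bv^\perp}\psi(\bu)\,\pr(\bZ>s\one+\bu)\,d\bu=\lambda^{1-d}e^{-\lambda s}\,\Ex\{\psi(\bQ)\}.
$$
This determines $\pr(\bZ>\bx)$ almost everywhere on $\{\bv^T\bx>0\}$, and everywhere there by right continuity. All subsequential limits therefore agree, and Lemma~\ref{lem:form} gives their form.
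\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wan}]
The first limit in Proposition~\ref{prop:doa}(c) holds with $\lambda=1$. The second follows by dominated convergence, because $e^r\Fb(r\one+\bu)\le Ce^{-\max(\bu)}$ and
$$
\int_{\bv^\perp}e^{-\max(\bu)}d\bu=\int_0^\infty e^{-y}\frac{y^{d-1}}{(d-1)!}\,dy=1.
$$
If $\bX\in\mathcal X$ and $w=1$, the hypotheses follow from \eqref{eq:joint}, and $\varphi(\bx)$ is proportional to $\Ex\{e^{\min(\bS-\bx)}\}$. The law \eqref{eq:tilt} then satisfies \eqref{eq:phi}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scaled}]
Put $\bW_r=\{\bV-\bb(r)\}/a(r)$. Under either condition, \eqref{eq:q} and \eqref{eq:I} hold with a finite $\lambda$, by Lemmas~\ref{lem:form} and~\ref{lem:rep}. Since $a(r)\to\infty$, Lemma~\ref{lem:rep} gives, for $s\ge0$ and bounded Lipschitz $\psi$,
\begin{equation}\label{eq:weight}
\Ex\Big[\psi\Big\{\frac{\bQ_{r+s}-\bb(r)}{a(r)}\Big\}\Big]
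=\frac{\Ex\{(R-r-s)_+^{d-1}\psi(\bW_r)\mid R>r\}}{\Ex\{(R-r-s)_+^{d-1}\mid R>r\}}+o(1).
\end{equation}

(a)$\Rightarrow$(b). Since $\bX\ge\mathbf0$, we have $\|\bV\|\le mR$. As $\bW$ is not constant, this forces $a(r)=O(r)$ and then $\bb(r)=O(r)$.

Fix $s>0$ and condition on $R>r+s$. Then $\bW_{r+s}\dto\bW$, while $\bW_r$ converges to the law $\bW^{(s)}$ of the second limit component given that the first exceeds $s$. By convergence of types, there are $\alpha\in[0,\infty)$ and $\boldsymbol\beta$ with
$$
\frac{a(r+s)}{a(r)}\to\alpha,\qquad\frac{\bb(r+s)-\bb(r)}{a(r)}\to\boldsymbol\beta,\qquad\bW^{(s)}\overset d=\alpha\bW+\boldsymbol\beta .
$$
Follow the thresholds $r=js$, $j\to\infty$. The case $\alpha<1$ contradicts $a(r)\to\infty$, and $\alpha>1$ contradicts $a(r)=O(r)$. If $\boldsymbol\beta\ne\mathbf0$, the increments of $\boldsymbol\beta^T\bb(js)$ tend to infinity, contradicting $\bb(r)=O(r)$. Hence \eqref{eq:flat} holds and $\bW^{(s)}\overset d=\bW$ for all $s$, so the limit has independent components. Now \eqref{eq:weight} with $s=0$ and uniform integrability give the convergence of $\bQ_r$.

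(b)$\Rightarrow$(a). By \eqref{eq:tight}, $(R-r,\bW_r)$ is conditionally tight. Let $(Y,\bW')$ be a subsequential limit. By \eqref{eq:flat}, the left side of \eqref{eq:weight} tends to $\Ex\{\psi(\bW)\}$. Hence
$$
\Ex\{(Y-s)_+^{d-1}\psi(\bW')\}=\Ex\{\psi(\bW)\}\,\Ex\{(Y-s)_+^{d-1}\},\qquad s\ge0.
$$
Since $Y\overset d=E/\lambda$, we may differentiate $d-1$ times in $s$. This gives $\Ex\{\psi(\bW');Y>s\}=e^{-\lambda s}\Ex\{\psi(\bW)\}$, which identifies the limit.
\end{proof}

In the proofs of Propositions~\ref{prop:split} and~\ref{prop:auto} we write $t=1+s/r$ and $g_s(\bu)=\Fb\{t(r\one+\bu)\}$. A change of variables gives
\begin{equation}\label{eq:mass}
\int_{\bv^\perp}g_s(\bu)\,d\bu=t^{1-d}I(r+s).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Splitting implies \eqref{eq:q}, and \eqref{eq:L1} implies \eqref{eq:I} by \eqref{eq:mass}. So Lemma~\ref{lem:rep}(ii) is available in both directions. Note that $\|\one+\bU_r/r\|=\|\bX/R\|\le m$.

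{\it Necessity.} Let $\psi$ be measurable on $\bv^\perp$ with $|\psi|\le1$. For $z\in\R$ and $\by\in\bv^\perp$ with $\|\one+\by/r\|\le m$, put
$$
G(z,\by)=\int_{\Delta\{\by+z(\one+\by/r)\}}\psi(\bu)\,d\bu .
$$
Then $|G(z,\by)|\le z_+^{d-1}$. If $\|\bx-\bx'\|\le\varepsilon$, both $\Delta(\bx)$ and $\Delta(\bx')$ lie between $\Delta(\bx-\varepsilon\one)$ and $\Delta(\bx+\varepsilon\one)$. It follows that, for bounded $z$, the function $G$ is Lipschitz with a constant independent of $\psi$ and of $r\ge1$.

We have $\bX/t-r\one=\bU_r+z(\one+\bU_r/r)$ with $z=(R-r-s)/t$. Hence, for $s\ge0$,
$$
\frac1{q(r)}\int\psi g_s=\Ex\big[G\{(R-r-s)/t,\bU_r\}\mid R>r\big].
$$
Cut off $G$ at large $z$; the bounded moments control the error uniformly. Splitting then lets us replace $(R-r,\bU_r)$ by $(E/\lambda,\bU_r')$, where $\bU_r'\sim\nu_r$ is independent of $E$. By lack of memory and $t\to1$, the right side equals
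$$
e^{-\lambda s}\,\Ex\{G(E/\lambda,\bU_r')\}+o(1),
$$
uniformly in $\psi$. Subtract $e^{-\lambda s}$ times the case $s=0$ and take the supremum over $\psi$. This gives \eqref{eq:L1}.

{\it Sufficiency.} Fix $s>0$. We first show that
\begin{equation}\label{eq:half}
\int_{\bv^T\bx>r}|\Fb(t\bx)-e^{-\lambda s}\Fb(\bx)|\,d\bx=o\{q(r)\}.
\end{equation}
Consider the hyperplane at level $r'=r+z$, with $z>0$ fixed. There $t=1+s'/r'$ with $s'=sr'/r\downarrow s$. Since $\Fb(\bx)=\Fb(\bx_+)$, the function $\tau\mapsto\Fb(\tau\bx)$ is nonincreasing. So the $L^1$ distance between $\Fb(t\bx)$ and $\Fb\{(1+s/r')\bx\}$ on this hyperplane is the difference of their integrals. That difference is $o\{I(r)\}$ by \eqref{eq:mass} and \eqref{eq:I}, which holds locally uniformly by monotonicity. Together with \eqref{eq:L1} at level $r'$, this shows that the hyperplane contributes $o\{I(r)\}$. Its contribution is also at most $2I(r+z)\le4e^{-\lambda z/2}I(r)$, by Potter's bound. Dominated convergence in $z$ gives \eqref{eq:half}.

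Next let $\bxi$ be uniform on $(0,\delta]^d$ and independent of $\bX$. The density of $\bX-\bxi$ is
$$
\delta^{-d}\sum_{\boldsymbol\sigma\in\{0,1\}^d}(-1)^{\sigma_1+\cdots+\sigma_d}\,\Fb(\bx+\delta\boldsymbol\sigma),
$$
and that of $\bX/t-\bxi$ is the same expression with $\Fb(t\,\cdot)$ in place of $\Fb$. For fixed $\delta$, \eqref{eq:half} therefore gives
\begin{equation}\label{eq:tv}
\Ex\{\psi(\bX/t-\bxi)\}-e^{-\lambda s}\,\Ex\{\psi(\bX-\bxi)\}=o\{q(r)\},
\end{equation}
uniformly over measurable $\psi$ with $|\psi|\le1$ that vanish outside $\{\bv^T\bx>r\}$.

On that half-space take $\psi=\chi\circ\pi_r$, where $\pi_r(\bx)=r\bx/(\bv^T\bx)-r\one$ and $\chi$ is $1$-Lipschitz with $|\chi|\le1$. We have $\pi_r(\bX/t)=\pi_r(\bX)=\bU_r$. If $\bx\ge\mathbf0$ and $\bv^T(\bx-\bxi)>r$, then
$$
\|\pi_r(\bx-\bxi)-\pi_r(\bx)\|=\frac{r}{\bv^T(\bx-\bxi)}\Big\|\frac{\bv^T\bxi}{\bv^T\bx}\,\bx-\bxi\Big\|\le(m+1)\delta .
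$$
Removing $\bxi$ changes membership of the half-space only when $r<R\le r+\delta$ or $r+s<R\le r+s+t\delta$. Each of these events has probability at most $\{\lambda\delta+o(1)\}q(r)$. Letting $r\to\infty$ and then $\delta\to0$ in \eqref{eq:tv} yields
\begin{equation}\label{eq:slice}
\sup_\chi\big|\Ex\{\chi(\bU_r);R>r+s\}-e^{-\lambda s}\,\Ex\{\chi(\bU_r);R>r\}\big|=o\{q(r)\}.
\end{equation}

Finally, let $G(z,\by)$ be $1$-Lipschitz with $|G|\le1$. Replace it by $G(j\eta,\by)$ for $j\eta<z\le(j+1)\eta$, $0\le j<N$, and by $0$ for $z>N\eta$. Under $\mu_r$ and under $\text{Exp}(\lambda)\otimes\nu_r$, this changes the integral by at most $\eta+e^{-\lambda N\eta}+o(1)$. By \eqref{eq:slice}, the two integrals of the new function differ by $o(1)$, uniformly in $G$. Letting $N\to\infty$ and then $\eta\to0$ proves splitting.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
Part (i) is in Corollary~\ref{cor:wan}. Assume $w<1$.

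By Lemma~\ref{lem:form}, every limit has the stated form with $\lambda\ge1$. Let $J$ attain the maximum defining $w$. Since $\bX\ge\mathbf0$, we have $R\ge w\min_{k\in J}X_k$. By \eqref{eq:joint}, $q(r)$ is then eventually at least a positive multiple of $e^{-r/w}$. Hence $\lambda\le1/w$.

Conversely, let $\lambda\in[1,1/w]$ and $\bU$ be given. Take a continuous variable $\rho\ge1$ such that, for large $y$,
$$
\pr(\rho>y)=y^{-2}e^{-y}\quad\text{if }\lambda=1,\qquad\pr(\rho>y)=ye^{-\lambda y}\quad\text{if }\lambda>1 .
$$
Let $\xi$ be uniform on $(0,1)$, and let $E,\bS,\xi,\rho,\bU$ be independent. Define
$$
A_k=\max(E+S_k,\xi),\qquad
\mathbf B=\begin{cases}\rho\one+\bU,&\|\bU\|\le\log\rho,\\ \rho\one,&\text{otherwise}.\end{cases}
$$
Let $\mathbf Y$ equal $\mathbf A$ or $\mathbf B$ according to an independent fair coin. Then $\mathbf Y$ is positive and has continuous margins.

Put $c=\Ex(e^{S_k})$. For $y\ge1$ we have $\pr(A_k>y)=ce^{-y}$, while
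$$
\pr\{\max(\mathbf B)>y\}\le\pr(\rho>y-\log y)=o(e^{-y}).
$$
Thus $\pr(Y_k>y)\sim(c/2)e^{-y}$. Standardizing to $\text{Exp}(1)$ margins gives
$$
X_k=Y_k+\gamma+\eta_k(Y_k),\qquad\gamma=\log(2/c),
$$
where $\eta_k$ is bounded on $[0,\infty)$ and tends to $0$ at infinity. Since $\pr(\mathbf A\not\le r\one+\bx)=e^{-r}\Ex\{e^{\max(\bS-\bx)}\}$ for large $r$, condition \eqref{eq:mda} holds with $\vartheta=1/c$. So $\bX\in\mathcal X_{\bS}$.

Almost surely $\bv^T\mathbf A\le wE+1$. The branch $\mathbf A$ therefore contributes $O(e^{-r/w})=o\{\pr(\rho>r)\}$ to $q(r)$. On the branch $\mathbf B$ all components are at least $\rho-\log\rho$. Hence $\bX=\mathbf B+\gamma\one+o(1)$ and $R=\rho+\gamma+o(1)$, uniformly as $\rho\to\infty$. Given $\rho+\gamma>r$, the excess $\rho+\gamma-r$ converges to $E/\lambda$, it is independent of $\bU$, and the truncation of $\bU$ acts with probability tending to $0$. The $o(1)$ errors alter the conditioning event by a set of relative probability $o(1)$. This proves (ii).

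For (iii), use the same construction with $1<\lambda<1/w$, $\bU=\mathbf0$ and $\rho=N+\xi/2$. Here $N$ is an independent positive integer with $\pr(N\ge j)=e^{-\lambda(j-1)}$. Again $\bX\in\mathcal X_{\bS}$ and the branch $\mathbf A$ is negligible. Along $r=j+\gamma+0.6$ we get $\pr(R-r\le0.3\mid R>r)\to0$. By Lemma~\ref{lem:form}, the excess has no limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:auto}]
We verify \eqref{eq:L1}; the range of $\lambda$ then follows from Lemma~\ref{lem:form}. Once \eqref{eq:I} is known, \eqref{eq:mass} shows that $g_s-e^{-\lambda s}g_0$ has integral $o\{I(r)\}$. It then suffices to bound its positive part or its negative part. We also use
\begin{equation}\label{eq:lower}
I(r)\ge\Fb(\bx)/(d-1)!\qquad\text{whenever }\bv^T\bx=r+1,
\end{equation}
which follows by integrating over $\Delta(\bx-r\one)$.

{\it Log-concave case.} The function $H=-\log\Fb$ is convex with $H(\mathbf0)=0$, so $H(t\bx)\ge tH(\bx)$ for $t\ge1$. Let $h(r)=\inf\{H(\bx):\bv^T\bx=r\}$. Then $h(r)/r$ is nondecreasing. The margins give $r\le h(r)\le mr$, so $h(r)/r$ has a limit $\lambda$. For $s>0$,
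\begin{equation}\label{eq:convex}
g_s\le e^{-sh(r)/r}g_0=\{e^{-\lambda s}+o(1)\}g_0 .
\end{equation}
Marginals of log-concave functions are log-concave \citep{P1973}, so $I$ is log-concave and $I(r+s)/I(r)\to e^{-\lambda's}$ for some $\lambda'\in[0,\infty]$. Integrating \eqref{eq:convex} gives $\lambda'\ge\lambda$, and \eqref{eq:lower} gives $\lambda'\le\lambda$. Thus \eqref{eq:I} holds, and \eqref{eq:convex} bounds the positive part.

{\it Tame case.} We use three standard facts \citep{D1998}. An unbounded definable subset of $(0,\infty)$ contains a half-line. Points can be selected definably from a definable family of nonempty sets. A definable function of one variable is eventually $C^1$, and its derivative has a limit in $[-\infty,\infty]$. By the last fact, if $f$ is definable and $f(r)=O(r)$, then $f(r)/r$ and $f'(r)$ have the same finite limit, so
\begin{equation}\label{eq:curve}
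f(r+s)=(1+s/r)f(r)+o(1),\qquad s\in\R.
\end{equation}

First apply the usual down-compression to $A_\bx$. For $i=1,\ldots,n$ in turn, replace each fibre in the $i$th coordinate direction by the interval $(0,l)$ of the same length. The fibres consist of boundedly many intervals and points, so $l$ is definable. Each step preserves volume, inclusions and downward closedness in the earlier directions. We may thus assume that every $A_\bx$ is closed downwards in $(0,1)^n$. Put
$$
B=\{(\bx,\by)\in\R^d\times(0,\infty)^n:e^{-\by}\in A_\bx\},\qquad|\by|=y_1+\cdots+y_n .
$$
The set $B$ is definable, and is preserved by decreasing $\bx$ and increasing $\by$. Also
$$
\Fb(\bx)=\int_{(\bx,\by)\in B}e^{-|\by|}\,d\by .
$$
If $(\bx,\by)\in B$, then $e^{-|\by|}\le\Fb(\bx)\le e^{-\max(\bx)}$, so $\max(\bx)\le|\by|$.

Let $h(r)=\inf\{|\by|:(\bx,\by)\in B,\ \bv^T\bx=r\}$, so that $h(r)\ge r$. At the point of this hyperplane on a coordinate axis, $\Fb\ge e^{-mr}$. Hence $e^{-mr}\le\int_{|\by|\ge h(r)}e^{-|\by|}d\by$ and $h(r)=O(r)$. As $h$ is definable, $h(r)/r\to\lambda\in[1,\infty)$. By \eqref{eq:lower}, $I(r)\ge e^{-\lambda r+o(r)}$.

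Fix $\varepsilon>0$ and $s\in\R$. Call $(\bx,\by)\in B$ {\it relevant} if $\bv^T\bx=r$ and $|\by|\le(\lambda+\varepsilon)r$. Relevant points have norm $O(r)$. For given $\by$, the admissible $\bx$ on the hyperplane have volume at most $|\by|^{d-1}$. The other points therefore contribute to $I(r)$ at most
\begin{equation}\label{eq:rest}
\int_{|\by|>(\lambda+\varepsilon)r}|\by|^{d-1}e^{-|\by|}\,d\by=o\{I(r)\}.
\end{equation}

For large $r$, every relevant point satisfies
\begin{equation}\label{eq:cone}
(t\bx-\varepsilon\one,\ t\by+\varepsilon\one)\in B .
\end{equation}
Otherwise there is a definable curve $(\bx(r),\by(r))$ of relevant points violating \eqref{eq:cone} for all large $r$. By \eqref{eq:curve}, eventually $t\bx(r)-\varepsilon\one\le\bx(r+s)$ and $t\by(r)+\varepsilon\one\ge\by(r+s)$. Since $(\bx(r+s),\by(r+s))\in B$, monotonicity gives \eqref{eq:cone}, a contradiction.

For large $r$, relevant points have $|\by|/r\in[\lambda-\varepsilon,\lambda+\varepsilon]$. So \eqref{eq:cone} and a change of variables give, for $\bx=r\one+\bu$,
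$$
\tilde g_s(\bu):=\Fb(t\bx-\varepsilon\one)\ge t^ne^{-\lambda s-\varepsilon(|s|+n)}\int_{(\bx,\by)\text{ relevant}}e^{-|\by|}\,d\by .
$$
With \eqref{eq:rest}, this yields
\begin{equation}\label{eq:oneside}
\int_{\bv^\perp}\big\{e^{-\lambda s-\varepsilon(|s|+n+1)}g_0-\tilde g_s\big\}_+\,d\bu=o\{I(r)\}.
\end{equation}
Now $\int\tilde g_s=t^{1-d}I(r+s-\varepsilon)$. Use \eqref{eq:oneside} with $s+\varepsilon$ in place of $s$ and let $\varepsilon\to0$. This gives $\liminf I(r+s)/I(r)\ge e^{-\lambda s}$ for every real $s$, and the bounds for $s$ and $-s$ together give \eqref{eq:I}. Finally, for fixed $s>0$, we have $\tilde g_s\ge g_s$ and $\int(\tilde g_s-g_s)=\{O(\varepsilon)+o(1)\}I(r)$. Letting $\varepsilon\to0$ in \eqref{eq:oneside} bounds the negative part of $g_s-e^{-\lambda s}g_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Let $\kappa(\by)=\ell\{(\bth+\by)_+\}-\lambda$ for $\by\in\bv^\perp$. The density of $\{\bQ_r-r(\bth-\one)\}/r^{1/2}$ is proportional to $\exp\{-r\kappa(r^{-1/2}\by)\}$, which tends to $\exp(-\by^TM\by/2)$. Convexity and positive definiteness give $r\kappa(r^{-1/2}\by)\ge c\min(\|\by\|^2,\|\by\|)$ for some $c>0$ and all $r\ge1$. By dominated convergence, the scaled survival profile converges to $\bW$ and
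$$
I(r)\sim r^{(d-1)/2}e^{-\lambda r}\int_{\bv^\perp}e^{-\by^TM\by/2}\,d\by .
$$
Thus \eqref{eq:I} holds, and \eqref{eq:flat} holds for $a(r)=r^{1/2}$ and $\bb(r)=r(\bth-\one)$. Proposition~\ref{prop:scaled} and Lemma~\ref{lem:rep}(ii) complete the proof.
\end{proof}

\end{document}
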